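\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\G{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\m{{\mathfrak m}}
\def\cD{{\mathcal D}}
\def\GL{{\rm GL}}
\def\PGL{{\rm PGL}}
\def\Gr{{\rm Gr}}
\def\Mat{{\rm Mat}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\supp}{supp}

\title[Determinant hypersurfaces and the mixed Tate range]{Determinant hypersurfaces and the mixed Tate range of the Aluffi--Marcolli divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aluffi and Marcolli attached to Feynman graphs with $\ell$ loops and genus $g$ a normal crossings divisor $\hat\Sigma_{\ell,g}$ in the space of $\ell\times\ell$ matrices. They proved that its part outside the determinant hypersurface is mixed Tate for $\ell\le 3$. We determine, over every field of characteristic zero, exactly when the motive with compact support of this locus is mixed Tate. The condition is $\ell-2g\le 10$ over $\Q$, and $\ell-2g\le 12$ over $\C$. The successive obstructions come from the M\"obius--Kantor configuration, the regular pentagon, and a K3 surface. We also show that every simple constituent of the cohomology of a variety over $\Q$ occurs, up to twist, in the compactly supported cohomology of the locus once $\ell-2g$ is large.
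\end{abstract}

\maketitle

\section{Introduction}

In \cite{AM}, Aluffi and Marcolli proposed to study parametric Feynman integrals inside the complement $\GL_\ell=\A^{\ell^2}\smallsetminus\hat\cD_\ell$ of the determinant hypersurface. For the graphs $\Gamma$ with $\ell$ loops and genus $g$ that they consider, the boundary of the simplex is sent into a union $\hat\Sigma_\Gamma$ of components of a fixed divisor $\hat\Sigma_{\ell,g}=X_1\cup\dots\cup X_N$. With $m=\ell-2g\ge1$, the components have equations
\begin{equation}\label{Sigma}
x_{ij}=0\quad(1\le i<j\le m),\qquad x_{i1}+\dots+x_{im}=0\quad(1\le i\le m).
\end{equation}
They showed that for $\ell\le3$ all the loci $(\cap_{i\in I}X_i)\smallsetminus\hat\cD_\ell$ are mixed Tate, and hence that $\hat\Sigma_{\ell,g}\smallsetminus\hat\cD_\ell$ is. They suggested that this might hold for all $\ell$.

We find the exact range in which it holds. As in \cite[\S4.1]{AM}, $\m(X)$ denotes the motive with compact support in Voevodsky's category, with rational coefficients. We call $X$ \emph{mixed Tate}, or just \emph{Tate}, if $\m(X)$ is in the thick subcategory generated by the $\Q(n)$. For $Y$ closed in $X$, we let $\m(X,Y)$ be the cone of $\m(Y)\to\m(X)$. For a field $k$ of characteristic zero, set
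\[
\mu(k)=\begin{cases}
10&\text{if }\sqrt{-3}\notin k,\\
11&\text{if }\sqrt{-3}\in k\text{ and }\sqrt5\notin k,\\
12&\text{if }\sqrt{-3},\sqrt5\in k.
\end{cases}
\]

\begin{thm}\label{main}
Over a field $k$ of characteristic zero, the following are equivalent.
\begin{enumerate}
\item[(a)] $\ell-2g\le\mu(k)$.
\item[(b)] All the loci $(\cap_{i\in I}X_i)\smallsetminus\hat\cD_\ell$ are mixed Tate.
\item[(c)] The locus $\hat\Sigma_{\ell,g}\smallsetminus\hat\cD_\ell$ is mixed Tate.
\item[(d)] The motive $\m(\A^{\ell^2}\smallsetminus\hat\cD_\ell,\hat\Sigma_{\ell,g}\smallsetminus\hat\cD_\ell)$ is mixed Tate.
\end{enumerate}
\end{thm}

In particular, $\hat\Sigma_\Gamma\smallsetminus\hat\cD_\ell$ is mixed Tate over $\Q$ for all the graphs of \cite{AM} with at most ten loops. For large $\ell-2g$ there is no restriction at all on the constituents of the cohomology. We write $H^*_c$ for the $\lambda$-adic cohomology with compact support over $\overline\Q$, with its Galois action.

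\begin{thm}\label{univ}
Let $X$ be a variety over $\Q$ and let $E$ be a simple subquotient of $H_c^*(X)$. There is an $m_0$ such that, whenever $\ell-2g\ge m_0$, a Tate twist of $E$ is a subquotient of $H_c^*(\hat\Sigma_{\ell,g}\smallsetminus\hat\cD_\ell)$.
\end{thm}

The loci in (b) are smooth. So in the range (a), duality and Mayer--Vietoris show that the ordinary relative cohomology of the pair also comes from a mixed Tate motive. Our negative statements concern compact supports only: the divisor is singular, and they do not dualize to statements on ordinary relative cohomology. We make no claim on the Feynman periods themselves. Recall that graph hypersurfaces of $\phi^4$ theory can fail to be mixed Tate at eight loops \cite{BS}.

The loci in (b) are varieties of invertible matrices with prescribed zeros, and their numbers of points over finite fields have been much studied. Stembridge \cite{St} showed that the count is polynomial up to size $7$, with the Fano plane as the only exception. The counts for complementary patterns are related by MacWilliams identities \cite{Ra}, \cite{LM}, and Lemma~\ref{equiv} below is a motivic form of this relation. We take from Belkale and Brosnan \cite{BB} the idea of passing to matroid strata through incidence varieties. Their work leads one to expect that (b) fails for large $\ell$. It gives no threshold, and it does not decide (c), since the contributions of different strata might cancel.

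The proof that (a) implies (b) occupies \S\S\ref{boards}--\ref{range}. It reduces the problem to configurations of at most nine points in the plane or eight points in space. Our treatment of the plane is in the spirit of the enumeration of arcs in \cite{Gl1}, \cite{ISS}; for related computations of realization spaces see \cite{CL}. In \S\ref{beyond} we rule out cancellation by means of the composition series of the constant sheaf on $\GL_\ell$, extended by zero \cite{PR}. That some $10_3$ configurations give K3 surfaces is due to Elkies and Sink, see \cite{Si}, \cite{IK}; we verify the one case we use. In \S\ref{beyond} we also settle Question~$\mathrm{II}_\ell$ of \cite{AM} over $\Q$. Theorem~\ref{univ} is proved in \S\ref{Univ}.

\section{Boards and matroid strata}\label{boards}

\subsection{Mixed Tate loci}
All our stratifications are finite and come from filtrations by closed subsets. We write $[a]=\{1,\dots,a\}$. The next lemma is used constantly, often without mention.

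\begin{lem}\label{perm}
\begin{enumerate}
\item If $Y\subset X$ is closed and two of $X$, $Y$, $X\smallsetminus Y$ are Tate, so is the third.
\item If $X$ and all intersections of the closed subsets $Z_1,\dots,Z_n$ are Tate, so is every locally closed Boolean combination of the $Z_i$.
\item Let $X\to Y$ be a Grassmann bundle, or a torsor under a vector bundle, under $\GL_r$, or under a split connected solvable group. Then $X$ is Tate if and only if $Y$ is.
\end{enumerate}
The same holds with the Tate motives replaced by any thick subcategory stable under twists.
\end{lem}

\begin{proof}
The localization triangle gives (1), and (2) follows by induction as in \cite[Lemma~5.3]{AM}. For affine bundles, (3) is homotopy invariance. For flag bundles, and hence for Grassmann bundles, it is the projective bundle formula. For a $\G_m$-torsor, $\m(X)$ is, up to twist and shift, the cone of a first Chern class acting on $\m(Y)$. This class is nilpotent, so $\m(Y)$ is, up to twist and shift, a summand of the cone of a power of it. That cone is an iterated extension of twists and shifts of $\m(X)$. The other torsors are towers of the preceding kinds.
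\end{proof}

In particular, let $X$ map equivariantly to $\GL_3/H$, with $H$ split connected solvable, and let $\Phi$ be the fiber. Then $X$ is Tate if $\Phi$ is, since $\GL_3\times\Phi\to X$ is an $H$-torsor. This justifies the choices of coordinates made in \S\ref{few}.

\begin{lem}\label{toric}
A subgroup of $\G_m^n$ defined by equations $\prod x_e^{\pm1}=1$, with each variable occurring in at most two of them, is Tate.
\end{lem}

\begin{proof}
A variable occurring in two different equations can be eliminated by merging these. In the end the equations involve disjoint sets of variables, with exponents $\pm1,\pm2$. The group is thus the product of a split torus and copies of $\{\pm1\}$.
\end{proof}

\subsection{Matroid strata}
For $W\in\Gr(r,a)$, the coordinate functions $p_1,\dots,p_a$ span $W^*$, and $W^\perp$ is the space of linear relations among them. For $D\subset[a]$, let $\rk D$ be the dimension of the span of the $p_i$ with $i\in D$. The function $\rk$ is the matroid of $W$, and its level sets stratify $\Gr(r,a)$. We call a matroid \emph{good} if its stratum is Tate.

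Goodness is unaffected by the duality $W\mapsto W^\perp$. It is also unaffected by deleting a loop (a zero vector) or one of two parallel elements, since this changes the stratum by at most a factor $\G_m$. Matroids of rank at most $2$ are good, because the moduli spaces of distinct points on $\P^1$ are complements of hyperplane arrangements.

\begin{lem}\label{fibers}
Consider the pairs $(W,Y)$, where $W$ lies in the stratum of a good matroid and $Y$ is an $a\times b$ matrix. Require specified columns of $Y$ to lie in $W$ and the others in $W^\perp$, and specified entries to be zero or nonzero. The resulting locus is Tate.
\end{lem}

\begin{proof}
Vanishing conditions alone define a vector bundle on the stratum. Now apply Lemma~\ref{perm}(2).
\end{proof}

\subsection{Boards}
An $a\times b$ \emph{board} is a set of cells $S\subset[a]\times[b]$; its columns are subsets $S_j\subset[a]$. Let $\A^S$ be the space of matrices supported in $S$, and set
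\begin{align*}
J_r(S)&=\{(W,Y)\in\Gr(r,a)\times\A^S\mid\text{the columns of $Y$ lie in }W^\perp\},\\
I_r(S)&=\{(W,A)\in\Gr(r,a)\times\A^{ab}\mid\text{the columns of $A$ lie in }W,\ A|_S=0\}.
\end{align*}
Let $J_r^\times(S)\subset J_r(S)$ be the open set where the support of $Y$ is exactly $S$.

\begin{lem}\label{equiv}
The locus $I_r(S)$ is Tate if and only if $J_r(S)$ is. Moreover, the following are equivalent:
\begin{enumerate}
\item all rank strata of $\A^S$ are Tate;
\item all the $J_r(S)$ are Tate;
\item all rank strata of the space of $a\times b$ matrices vanishing on $S$ are Tate.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varphi\colon W^{\oplus b}\to k^S$ be the restriction map, a map of vector bundles on $\Gr(r,a)$. Then $I_r(S)$ and $J_r(S)$ are the kernels of $\varphi$ and of its transpose. The variety $\{(W,A,Y)\mid\langle Y,\varphi(A)\rangle=1\}$ is an affine bundle over the complement of either kernel. This proves the first claim.

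Over the rank $s$ stratum of $\A^S$, the locus $J_r(S)$ is a Grassmann bundle if $s\le a-r$ and is empty otherwise. Induction on $a-r$ shows that (1) and (2) are equivalent. In the same way, (3) holds if and only if all the $I_r(S)$ are Tate.
\end{proof}

When these conditions hold we call $S$ a \emph{Tate board}. By (1), this property is unaffected by transposition, by permuting rows or columns, and by adding empty ones.

We now change coordinates by right multiplication with an invertible matrix: put $y_{ij}=x_{i,j+1}$ for $j<m$, $y_{im}=x_{i1}+\dots+x_{im}$, and $y_{ij}=x_{ij}$ for $j>m$. The equations \eqref{Sigma} become $y_{ij}=0$ for $(i,j)$ in the staircase
\[
B_m=\{(i,j)\mid 1\le i\le j\le m\}.
\]
So condition (b) of Theorem~\ref{main} holds if every board $S\subset B_m$ is Tate.

\section{Configurations of few points}\label{few}

\subsection{Points and lines in the plane}
Think of the rows of a board as points and of its columns as lines. Let $\bar P(S)$ be the variety of points $p_i$ and lines $l_j$ in $\P^2$ with $p_i\in l_j$ for $(i,j)\in S$. Let $P(S)$ be the open subset where the points are distinct and the lines are distinct. Then $\bar P(S)$ is stratified by the $P(S')$, with $S'$ obtained from $S$ by merging rows and merging columns.

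An $a'\times b'$ board is \emph{smaller} than an $a\times b$ board if $a'\le a$, $b'\le b$ and $a'+b'<a+b$. A board is \emph{reducible} if it has a row or column with at most two cells, or if two of its rows and two of its columns meet in four cells.

\begin{lem}\label{reduce}
Suppose that $\bar P(S')$ is Tate for all boards $S'$ smaller than $S$.
\begin{enumerate}
\item All strata of $\bar P(S)$ other than $P(S)$ are Tate.
\item If $S$ is reducible, then $\bar P(S)$ is Tate.
\item If $\bar P(S)$ is Tate, then so is $J_3(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows by induction. In (2), a full $2\times2$ block forces $P(S)=\emptyset$. If a row has at most two cells, forget the corresponding point. With at most one cell, this map is a projective bundle. With two, it is a $\P^1$-bundle where the two lines coincide and an isomorphism elsewhere. Both the base and the locus of coincidence are of the form $\bar P(S')$. Columns are treated dually.

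For (3), let $I'(S)\subset I_3(S)$ be the open set where no $p_i$ and no column of $A$ vanishes. The bases of $W$ form a $\GL_3$-torsor over $I'(S)$. This is also a torus torsor over the part of $\bar P(S)$ where the points are not all collinear. The remaining part of $\bar P(S)$ is Tate, because matroids of rank at most $2$ are good. Hence $I'(S)$ is Tate. Finally, $I_3(S)$ is stratified by the $I'(S')$, with $S'$ obtained by deleting rows and columns.
\end{proof}

Let $C_n$ be the $n\times n$ board with points $\Z/n$ and lines $\{i,i+1,i+3\}$. Thus $C_8$ is the M\"obius--Kantor configuration. Let $\Pi$ be the $9\times9$ board with points $0,\dots,4,d_1,\dots,d_4$ whose lines are $\{d_1,\dots,d_4\}$ and the eight triples $\{i,j,d_c\}$ with $i\ne j$ and $i+j\equiv c\pmod5$.

\begin{lem}\label{examples}
For $S=C_8,\Pi,C_9,C_{10}$ we have $P(S)=\PGL_3\times V(S)$, where
\[
V(C_8)=\Spec k[x]/(x^2-x+1),\qquad V(\Pi)=\Spec k[x]/(x^2-x-1),
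\]
$V(C_9)$ is the affine line minus the roots of $y(y+1)(y^2+y+1)$, and $V(C_{10})$ is birational to a K3 surface. For $S=C_8,\Pi,C_{10}$, a configuration in $P(S)$ has no incidences outside $S$.
\end{lem}

\begin{proof}
For $\Pi$, put the line of the $d_c$ at infinity. We can take $p_0=(0,0)$, $p_1=(1,0)$, $p_4=(0,1)$, and then $p_2=(x,1)$, $p_3=(1,y)$. The remaining conditions are $x(y-1)=y(x-1)=1$. The two solutions are the affine regular pentagon and pentagram, which have no further incidences.

For $C_n$ there are unique coordinates in which $p_1,p_2,p_3$ are the coordinate points and
\[
p_4=(1,1,0),\quad p_5=(0,1,1),\quad p_6=(1,1,x),\quad p_7=(1,1+y,y),\quad p_8=(1,1+z,x+z).
\]
Put $\alpha=y-x-xy$. For $n=8$ the remaining conditions are $z=-1$, $\alpha=0$ and $y=x-1$, which give $x^2-x+1=0$. For $n=9$ they are $z=\alpha$, $p_0=(y,0,-\alpha)$ and $x(y^2+y+1)=y^2+y$; the points and lines are distinct exactly when $y\ne0,-1$. For $n=10$ we find
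\[
p_0=(z-y,\,0,\,\alpha-z),\qquad p_9=(\alpha-xz,\,\alpha(1+z),\,\alpha(x+z)),
\]
and the collinearity of $p_9,p_0,p_2$ reads
\[
(\alpha-x)z^2+\alpha(2x-y+1)z-\alpha(y-x)=0 .
\]
So $V(C_{10})$ is open in this surface. It is not empty: take $p_i=2^iP$ for a point $P$ of order $11$ on a smooth cubic.

The three coefficients have no common factor. The homogenized discriminant is the product of a smooth conic and a quartic,
\[
\alpha=(y-x)w-xy,\qquad \beta=\alpha(2x-y+w)^2+4(\alpha-xw)(y-x)w .
\]
On the conic we have $\beta=-4xw^2(y-x)$. The two curves therefore meet at $(0{:}0{:}1)$, $(0{:}1{:}0)$ and $(1{:}0{:}0)$, with multiplicities $3,3,2$. The quartic is smooth at the first two points. It follows that the quartic is reduced and is not a union of lines, so that it has only simple singularities. The sextic $\alpha\beta$ has type $A_5$ at the first two points, and type $A_3$ or $D_j$ at the third. The double plane is thus birational to a K3 surface.

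Finally, in $C_8$ and $C_{10}$ each point is joined to some point of every line not containing it. An extra incidence would make two lines coincide.
\end{proof}

We use the classical enumeration of small $n_3$ configurations \cite[Chapter~2]{Gr}. The only $7_3$ is the Fano plane, which is not realizable in characteristic zero. The only $8_3$ is $C_8$. There are three $9_3$, namely $C_9$ and two that contain three pairwise unjoined points.

\begin{prop}\label{plane}
The variety $\bar P(S)$ is Tate in each of the following cases, and in their transposes:
\begin{enumerate}
\item $S$ has at most $7$ rows;
\item $\sqrt{-3}\in k$ and $S$ has at most $8$ rows;
\item $\sqrt{-3}\in k$ and $S$ is a $9\times9$ board, isomorphic neither to $\Pi$ nor to its transpose;
\item $\sqrt{-3},\sqrt5\in k$ and $S$ is a $9\times9$ board or a reducible $9\times10$ board.
\end{enumerate}
\end{prop}

\begin{proof}
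By Lemma~\ref{reduce} and induction we may assume that $S$ is not reducible, and we need only treat $P(S)$. Every point is on at least three lines, so $a\ge7$. If a line $L$ has $t\ge4$ points, the other lines through them give $2t$ distinct pairs of points off $L$. Then $2t\le\binom{a-t}2$, which forces $a=9$ and $t=4$. For $a\le8$, it follows that $S$ is the Fano plane or $C_8$, and we are done.

Suppose that $S$ is $9\times9$ and has a four-point line $L$, which we put at infinity. The other lines form four parallel couples. Assume that one of them has three finite points $u,v,w$, and let $s,s'$ be the other finite points. Up to relabeling, $ss'\parallel uvw$, $su\parallel s'v$, $sv\parallel s'w$ and $sw\parallel s'u$. So $s'-s=v-u=w-v=u-w$, and $P(S)$ is empty. Otherwise the eight lines form a graph of minimum degree $3$ on five vertices, which is a wheel. Each spoke is parallel to a rim edge disjoint from it. The two ways to arrange this are mirror images, and both give $\Pi$.

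By duality, only the $9_3$ configurations remain, and $C_9$ is covered by Lemma~\ref{examples}. Let $p,p',p''$ be pairwise unjoined. Each line contains one of these points and two of the other six. Enlarge $P(S)$ to the union of strata on which $p,p',p''$ are distinct and the other six points avoid the lines joining them. Where $p,p',p''$ are collinear, put them at infinity; the conditions on the six points are then linear. Elsewhere, take them as coordinate points. Each line is then given by a nonzero value of $y/z$, $z/x$ or $x/y$, and the conditions say that the three values at each of the six points have product $1$. Lemma~\ref{toric} applies.
\end{proof}

\subsection{From rank four to rank three}
We use a linear form of the $\Delta$--$Y$ exchange \cite[\S11.5]{Ox}. Let $T$ be the set of the last three elements of $[a]$, ordered cyclically. Given $W\in\Gr(4,a)$ and $h\in W$ with support $T$, put $q_t=p_t/h_t$, and replace $p_t$ by $(q_{t+1}-q_{t+2})/h_t$ for $t\in T$. The new vectors, with the $p_i$ for $i\notin T$, span the kernel of $h$ in $W^*$, and $h$ is a relation among them. Adjoining a basis vector reverses the construction. This gives an isomorphism
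\begin{multline}\label{DY}
\{(W,h)\mid W\in\Gr(4,a),\ h\in W,\ \supp h=T\}\\
\simeq\{(W',h)\mid W'\in\Gr(3,a),\ h\in W'^\perp,\ \supp h=T\}.
\end{multline}
For $D\subset[a]$, define $D'$ by replacing $D\cap T$ as follows: by $\emptyset$ if it has at most one element, by the missing element of $T$ if it has two, and by two fixed elements of $T$ if it has three. In a relation among the $p_i$, the coefficients of the $q_t$ sum to zero. Hence the relations for $W$ supported in $D$ correspond isomorphically to the relations for $W'$ supported in $D'$. In particular the matroid of $W'$ determines that of $W$.

Let $G^\circ\subset\Gr(4,8)$ be the open set where any three of the $p_i$ are independent and any five span.

\begin{cor}\label{good}
All matroids on at most $7$ elements are good, and boards with at most $7$ rows or at most $7$ columns are Tate. If $\sqrt{-3}\in k$, all matroids on $8$ elements are good, except possibly those occurring in $G^\circ$.
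\end{cor}

\begin{proof}
Consider rank $3$, where we may assume there are no loops or parallel elements. The configurations of distinct points in which specified triples are collinear form a union of strata of some $\bar P(S)$. Proposition~\ref{plane} and Lemma~\ref{perm} then give the claim. By duality, this leaves the matroids of rank $4$ on $8$ elements in which the first five elements do not span.

In that case $W$ contains a nonzero vector $h$ supported in $T$. If there is one with smaller support, the dual matroid has a loop or a parallel pair, and we are reduced to $7$ elements. Otherwise the choices of $h$ form a $\G_m$-torsor over the stratum. It is Tate by \eqref{DY} and Lemma~\ref{fibers}. The statement on boards also follows from Lemma~\ref{fibers}.
\end{proof}

\begin{lem}\label{six}
Let $\sqrt{-3},\sqrt5\in k$. Let $S$ be an $a\times9$ board, with $a=8$ or $9$, whose first four columns lie in $[7]$. Then the part of $J_r(S)$ where $\rk[6]\le3$ is Tate.
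\end{lem}

\begin{proof}
If $a=8$ or $r\le2$, all the matroids involved are good. Let $a=9$. For $r=3$ use Lemma~\ref{reduce}(3). For $r\ge5$, the set $T=\{7,8,9\}$ has rank at most $1$ in the dual matroid, which therefore reduces to $7$ elements.

Let $r=4$. If $W$ has a nonzero vector supported on a proper subset of $T$, the dual reduces to a matroid of rank $5$ on $8$ elements, which is good. So it suffices to treat the variety of triples $(W,h,Y)$, with $(W,h)$ as in \eqref{DY}. Let $\tilde S$ have columns $S_1',\dots,S_9',T$. Our variety is the part of $J_3(\tilde S)$ where the last column has support exactly $T$.

The rows in $T$ miss the first four columns of $\tilde S$. If each of them has at least three cells, two of them share one of the next five columns, as well as the last. Thus $\tilde S$ is reducible, and so are the boards obtained by shrinking its last column. We conclude by Proposition~\ref{plane}(4), Lemma~\ref{reduce}(3) and inclusion--exclusion.
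\end{proof}

\subsection{Eight points and eight planes}
The configurations met in the next proof are the classical $8_4$ configurations, cf.~\cite{Gl2}. We derive what we need about them.

\begin{prop}\label{eight}
If $\sqrt{-3}\in k$, every $8\times8$ board is Tate.
\end{prop}

\begin{proof}
Let $S$ be a counterexample with the fewest cells; it has no empty row or column. By Corollary~\ref{good}, an $8\times8$ board is Tate if and only if the part of $J_4$ over $G^\circ$ is. On $G^\circ$, a set of size different from $4$ has constant rank. A column of such a size only contributes a vector bundle, and could be emptied. So all columns have four cells; we call them \emph{blocks}.

Let $V\subset G^\circ$ be the locus where all blocks are dependent. The part of $J_4^\times(S)$ over $G^\circ$ is $\G_m^8\times V$. By minimality and inclusion--exclusion, $V$ is not Tate. A repeated block could be dropped without changing $V$, and two blocks sharing exactly three points would make $V$ empty. So two blocks share at most two points. By transposition, each point is in four blocks, and two points are in at most two common blocks.

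We show that $V$ is Tate after all. In doing so we may add to $V$ matroid strata lying outside $G^\circ$, since they are good.

\smallskip
\emph{Balanced sets.} Suppose that a set $Q$ of four points is \emph{balanced}, that is, meets every block in two points. On the part of $V$ where $Q$ is dependent, make it a projective frame of the plane at infinity. The conditions on the other four points are linear with constant coefficients, so this part is Tate.

On the part where $Q$ is a basis, the other vectors form a $4\times4$ matrix with eight vanishing $2\times2$ minors. The entry indexed by $q\in Q$ and $p\notin Q$ occurs in the minors of the blocks that contain $p$ but not $q$. The four blocks through $p$ have eight incidences with $Q$, hence two with each $q$. So each entry occurs in exactly two minors. On $G^\circ$ no row or column has two zeros, and therefore no entry vanishes. Lemma~\ref{toric} applies. We may thus assume that there is no balanced set.

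\smallskip
Let $r_j\in\{\pm\frac12\}^8$ be the indicator vector of $S_j$ minus $(\frac12,\dots,\frac12)$. Then $\langle r_i,r_j\rangle=|S_i\cap S_j|-2$ and $\sum r_j=0$. So either two blocks are disjoint, or each block meets two others in one point and the remaining five in two points.

\smallskip
\emph{Two disjoint blocks.} Let these be $S_1,S_2$. The other six are $e\cup\sigma(e)$, for a bijection $\sigma$ from the pairs in $S_1$ to the pairs in $S_2$. If $\sigma$ took two complementary pairs $e,\bar e$ to complementary pairs, then $e\cup\sigma(\bar e)$ would be balanced. Hence complementation in $S_1$ and in $S_2$ link the six pairs into a hexagon. In either $S_i$, one of the two alternating triples of the hexagon is a star and the other is a triangle. No star goes to a star, since two points are in at most two blocks. We can therefore label the points so that the blocks are
\[
\{o,a_1,a_2,a_3\},\quad\{o',b_1,b_2,b_3\},\quad\{o,a_i,b_{i+1},b_{i+2}\},\quad\{o',b_{i+1},a_{i+1},a_{i+2}\}\qquad(i\in\Z/3).
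\]
On $V$ the vectors $o,b_1,b_2,b_3$ form a basis. After rescaling, $o'=b_1+b_2+b_3$ and $a_i=o+x_ib_{i+1}+y_ib_{i+2}$. The remaining conditions are $y_i=x_i+x_{i+1}$ and
\[
0=x_1x_2x_3+y_1y_2y_3=(x_1+x_2+x_3)(x_1x_2+x_2x_3+x_3x_1).
\]
This is the cone over a line and a split conic, which meet in two points defined over $\Q(\sqrt{-3})$. It is Tate.

\smallskip
\emph{No disjoint blocks.} Join two blocks when they meet in one point. This graph is a union of cycles, and the sum of the $r_j$ over a cycle has norm zero. So each point lies in half of the blocks of each cycle, and the cycles have lengths $4,4$ or $8$.

If $S_1,\dots,S_4$ is a cycle, then $Q=(S_1\cap S_3)\cup(S_2\cap S_4)$ meets each of these blocks twice. Each of the other four blocks contains at most one point of $S_1\cap S_3$ and at most one of $S_2\cap S_4$. They have eight incidences with $Q$ in all, so $Q$ is balanced.

There remains a cycle $S_0,\dots,S_7$. The partial sums $s_j=r_0+\dots+r_j$ have mutual squared distance $2$, so they form a regular simplex in the hyperplane $\sum x_i=0$. Let $M$ be the matrix whose columns are the $s_j$ minus their mean. Then $M^tM$, and hence $MM^t$, is the orthogonal projection onto this hyperplane. So each row of $M$ has squared norm $7/8$.

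Now a coordinate of $2s_j$ describes a closed walk with eight steps $\pm1$. It takes at most three consecutive values, with multiplicities $c,4,4-c$. The sum of its squared deviations from the mean is $4-(4-2c)^2/8=7/2$, so $c=1$ or $3$. It follows that the set of blocks through a point is
\[
i+\{0,1,3,5\}\quad\text{or}\quad i+\{0,1,4,6\}\qquad(i\in\Z/8).
\]
We label this point $i$, as it is the point of $S_i\cap S_{i+1}$. A point $i$ of the first kind and a point $i-1$ of the second would share three blocks. So all points are of one kind, and after a reflection it is the first. Multiplying the labels by $5$, we find that the blocks are the translates of $\{0,1,2,4\}$.

On $V$, the vectors $p_0,\dots,p_3$ form a basis. After rescaling, five of the blocks give
\[
p_4=(1,1,1,0),\quad p_5=(0,1,x,1),\quad p_6=(1,1,u,v),\quad p_7=(y,1,0,v),\qquad y\ne0 .
\]
The other three give $xy=x+y$, $u=1+(x-1)v$ and $xv(y-1)=uy$. Thus $y=x/(x-1)$ and $u=v=1/(2-x)$. We obtain $\A^1\smallsetminus\{0,1,2\}$, which is Tate.
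\end{proof}

\section{The mixed Tate range}\label{range}

\subsection{Minimal boards}
Consider a class of boards that is closed under removing cells and under merging two rows, up to permutations and empty rows. The subsets of $B_m$ form such a class, since a row can be merged into any row above it.

Suppose that the class contains a board that is not Tate, and let $S$ be one with the fewest cells. For a nonempty column $S_j$, let $S^-$ be the board obtained by emptying it. Let $J_r'\subset J_r(S)$ be the preimage of $J_r^\times(S^-)$. The fibers of
\begin{equation}\label{forget}
J'_r\longrightarrow J_r^\times(S^-)
\end{equation}
are vector spaces of dimension $|S_j|-\rk S_j$. By minimality and inclusion--exclusion, $J_r^\times(S^-)$ is Tate, and if one of $J_r(S)$, $J_r'$, $J_r^\times(S)$ is Tate then all three are.

\begin{lem}\label{minimal}
\begin{enumerate}
\item No other column contains $S_j$.
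\item For some $r$, there is a point of $J_r^\times(S^-)$ at which $\rk S_j\ge3$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose that $S_j\subset S_{j'}$, and let $i\in S_j$. In each rank stratum of $\A^S$, the part where $Y_{ij}=0$ is Tate. Where $Y_{ij}\neq0$, clear the entry $Y_{ij'}$ by a column operation. This identifies that part with the product of $\A^1$ and the corresponding part for $S\smallsetminus\{(i,j')\}$, which is Tate. So $S$ would be Tate.

(2) Call \emph{pattern} of $W$ its set of loops together with its parallel classes. Let $S''\subset S^-$. The part of $J_r(S'')$ with a given pattern is a vector bundle over a product. One factor is a torus, which records the ratios of parallel vectors. The other is the part without loops or parallel pairs of $J_r(\bar S)$, where $\bar S$ is obtained from $S''$ by deleting the loops and merging parallel rows. All these boards are Tate, by minimality. Induction on the number of rows shows that all the pattern strata of $J_r(S'')$ are Tate. By inclusion--exclusion, so are those of $J_r^\times(S^-)$.

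If $\rk S_j\le2$ throughout, then $\rk S_j$ is determined by the pattern. So \eqref{forget} is a vector bundle over each pattern stratum, and $S$ would be Tate.
\end{proof}

\subsection{The staircase}

\begin{thm}\label{positive}
If $m\le\mu(k)$, every board $S\subset B_m$ is Tate.
\end{thm}

\begin{proof}
Let $S$ be a counterexample with the fewest cells. If $(j,j)\in S$ and the $j$-th column of $Y$ has support exactly $S_j$, then $p_j$ is in the span of $p_1,\dots,p_{j-1}$. If at most two diagonal cells were missing from $S$, then $J_r^\times(S)$ would be empty for $r\ge3$. It is Tate for $r\le2$, so $S$ would be Tate.

Let $j$ be one of the first three indices with $(j,j)\notin S$. Then $S_j\subset[j-1]$, and the preceding columns force $\rk[j-1]\le2$. By Lemma~\ref{minimal}(2), $S_j$ is empty. So $S$ has at most $m-3$ nonempty columns. Reflecting in the antidiagonal, we see that it has at most $m-3$ nonempty rows. Corollary~\ref{good} now settles $m\le10$, and Proposition~\ref{eight} settles $m=11$.

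Let $m=12$. We delete the empty rows and columns, after a reflection if necessary. By the same two results we may assume that $S$ is $a\times9$, with $a=8$ or $9$, and that $S_j\subset[j+3]$. Let $\Lambda$ be the locus where $\rk[6]\le3$. Lemma~\ref{six} applies to all subsets of $S$. Hence the parts of $J_r^\times(S)$, $J'_r$ and $J_r^\times(S^-)$ over $\Lambda$ are Tate.

Some $J_r^\times(S)$ must then have a point outside $\Lambda$. At this point the relations supported in $[6]$ form a space of dimension at most $2$. That space contains the first three columns of $Y$, which are pairwise independent by Lemma~\ref{minimal}(1). So each element of $D=S_1\cup S_2\cup S_3$ lies in at least two of the three sets, and $D=S_1\cup S_2\subset[5]$. The three sets $D\smallsetminus S_j$ are nonempty and disjoint. Therefore $D\smallsetminus S_j=\{i\}$ for some $j\le3$.

Consider \eqref{forget} for this $j$ and any $r$. Outside $\Lambda$, the other two columns span the relations supported in $D$, and they involve $p_i$. So $\rk S_j=\rk D=|D|-2$ there, and \eqref{forget} is a vector bundle outside $\Lambda$. Hence every $J'_r$ is Tate, a contradiction.
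\end{proof}

This proves that (a) implies (b) in Theorem~\ref{main}. By inclusion--exclusion (b) implies (c), and (c) is equivalent to (d) because $\GL_\ell$ is Tate.

\section{Cohomology beyond the mixed Tate range}\label{beyond}

From now on varieties are defined over $\Q$. Fix a simple Galois representation $E$ that is not of the form $\Q_\lambda(c)$. We say that $E$ \emph{occurs} in a representation if it is a subquotient. A representation is \emph{negligible} if no Tate twist of $E$ occurs in it, and a variety $X$ is negligible if $H_c^*(X)$ is. Tate varieties are negligible, and Lemma~\ref{perm} holds for negligible varieties.

\subsection{From matrices of rank three to invertible matrices}
For $S\subset[n]^2$, let $\Mat_n^S$ be the affine variety of $n\times n$ matrices whose entries in $S$ are nonzero. Let $Z_{s,n}^S$ be the variety of pairs $(W,A)\in\Gr(s,n)\times\Mat_n^S$ such that the columns of $A$ lie in $W$. It is a small resolution of the locus of rank at most $s$, and has dimension $s(2n-s)$. Artin's vanishing theorem for perverse sheaves \cite[\S4.1]{BBD} therefore gives
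\begin{equation}\label{artin}
H_c^j(Z^S_{s,n})=0\qquad\text{for }j<s(2n-s).
\end{equation}
For $s\le2$ the variety $Z_{s,n}^S$ is Tate by Lemma~\ref{fibers}. Hence so are the strata of rank at most $2$ in $\Mat_n^S$. Let $R^S$ be the stratum of rank $3$. It has dimension $d=6n-9$, and it is open in $Z_{3,n}^S$ with Tate complement. We write $R^\times$ for $R^S$ when $S=[n]^2$.

\begin{prop}\label{transfer}
Let $S\subset[n]^2$, $\ell=n+t$ with $t\ge 0$, and $i\le d+2t$. Suppose that $E$ occurs in the image of $H_c^i(R^\times)\to H_c^i(R^S)$, and that no $E(c)$ with $c>0$ occurs in $H^j_c(R^S)$ for $d\le j\le i-2$. Then $\GL_\ell\cap\Mat_\ell^F$ is not negligible, for any $F$ with $S\subset F\subset[\ell]^2$.
\end{prop}

\begin{proof}
Let $K$ be the extension by zero of $\Q_\lambda[\ell^2]$ from $\GL_\ell$ to $\Mat_\ell$, a perverse sheaf. Let $K_r$ be its largest perverse subsheaf supported in rank at most $r$. By the dual of \cite[Theorem~1.3]{PR}, $K_r/K_{r-1}$ is geometrically the intersection complex of that locus. With $\pi_r\colon Z_{r,\ell}^\emptyset\to\Mat_\ell$ the projection, we get
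\[
K_r/K_{r-1}=R\pi_{r*}\Q_\lambda[r(2\ell-r)]\bigl(-\tbinom{\ell-r}2\bigr).
\]
The Galois twists are forced by the vanishing of the stalks of $K$ at singular matrices, in view of the identity $\sum_c(-1)^cq^{\binom c2}\binom bc_q=0$ for $b>0$. Put
\[
e=i-d+6t,\qquad\kappa=6t+\tbinom{\ell-3}2 .
\]

\emph{Step 1: $E(-\kappa)$ does not occur in $H_c^{e-1}(\Mat_\ell^S,K/K_3)$.} Let $r\ge4$. Stratify $Z_{r,\ell}^S$ by the dimension $s$ of the projection of $W$ to the first $n$ coordinates, and put $u=r-s$. The stratum is a tower of affine bundles over $Z_{s,n}^S\times\Gr(u,t)$, of total rank
\[
\rho=s(t-u)+un+rt .
\]
The three terms account for the choice of $W$, the lifts of the first $n$ columns, and the last $t$ columns. Hence $H_c^{e-1}(\Mat_\ell^S,K_r/K_{r-1})$ is built from subquotients of the groups
\[
H_c^j(Z_{s,n}^S)\bigl(-h-\rho-\tbinom{\ell-r}2\bigr),\qquad h\ge0,\quad j+2h+2\rho=e-1+r(2\ell-r).
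\]
The condition on $j$ simplifies to
\[
j-s(2n-s)=e-1-2st-u^2-2h .
\]
The groups with $s\le2$ are negligible. For $s\ge4$ the right side is at most $i-d-2t-1<0$, so the group vanishes by \eqref{artin}. For $s=3$ we have $u\ge1$, hence $j\le i-2$, and the twist is $-\kappa-h-\binom{u+1}2$. Such a group does not contain $E(-\kappa)$, by \eqref{artin} and the hypothesis.

\emph{Step 2.} Let $\Omega^S\subset\Mat_\ell^S$ consist of the matrices of rank $3$ whose upper left $n\times n$ corner has rank $3$. It is a vector bundle of rank $6t$ over $R^S$, and it is open in the support of $K_3$. Thus
\[
H_c^e(\Omega^S,K_3)=H_c^i(R^S)(-\kappa).
\]
The stratification of Step 1 shows that the complement of $\Omega^S$ in $Z_{3,\ell}^S$ is Tate. So the map from this group to $H^e_c(\Mat_\ell^S,K_3/K_2)$ has negligible kernel, and then so has the map to $H^e_c(\Mat_\ell^S,K_3)$. Together with Step 1, this shows that $E(-\kappa)$ does not occur in the kernel of
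\[
H_c^e(\Omega^S,K_3)\longrightarrow H_c^e(\Mat_\ell^S,K).
\]

\emph{Step 3.} Let $\Omega^\times\subset\Omega^S$ be the open set where all $\ell^2$ entries are nonzero. The smooth map $\Omega^\times\to R^\times$ has a section, given by repeating the first row and the first column. Pull-back along the map is therefore injective, and dually the trace map in compactly supported cohomology is surjective. By the hypothesis and Step 2, $E(-\kappa)$ occurs in the image of
\[
H_c^e(\Omega^\times,K_3)\longrightarrow H_c^e(\Mat_\ell^S,K).
\]
Since $\Omega^\times\subset\Mat_\ell^F\subset\Mat_\ell^S$, this map factors through $H_c^e(\Mat_\ell^F,K)=H_c^{e+\ell^2}(\GL_\ell\cap\Mat_\ell^F)$.
\end{proof}

\subsection{The three obstructions}
For $S=C_8$ and $S=\Pi$, let $E$ be the quadratic character of $\Q(\sqrt{-3})$ and of $\Q(\sqrt5)$, respectively. For $S=C_{10}$, consider the K3 surface of Lemma~\ref{examples}. Its $H^2$ has three distinct Hodge--Tate weights, so it has a simple subquotient $E$ that is not a twist of a representation with finite image. This $E$ has weight $2$ and does not occur in the cohomology of curves. In all three cases, $E$ occurs in $H_c^{v}(V(S))$ for $v=\dim V(S)$. The boards have $24$, $28$ and $30$ cells, so that
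\begin{equation}\label{count}
v+(2n-1)+|S|=6n-9=d .
\end{equation}

\begin{lem}\label{residue}
In each of the three cases, $E$ occurs in the image of $H_c^d(R^\times)\to H_c^d(R^S)$.
\end{lem}

\begin{proof}
First, $\bar P(S)\smallsetminus P(S)$ and all $\bar P(S')$ with $S'\subsetneq S$ are negligible. By Lemma~\ref{reduce} and Proposition~\ref{plane}, they are Tate over $\Q$ for $C_8$, and over $\Q(\sqrt{-3})$ for $\Pi$. For $C_{10}$ they are Tate over $\Q(\sqrt{-3},\sqrt5)$, because the boards of size $9\times10$ or $10\times 9$ that arise are reducible. Indeed, merging two rows produces a row with at least five cells, which cannot happen in an irreducible board with nine rows; columns are treated dually. A proper subset of $C_{10}$ has both a row and a column with at most two cells. Removing the row as in Lemma~\ref{reduce} leads to a $9\times9$ board and a reducible $9\times10$ board.

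Recall the loci $I'(S')$ from the proof of Lemma~\ref{reduce}. For $S'\subset S$ they are the intersections of $|S|$ hypersurfaces in $I'(\emptyset)$, whose union has complement $Z_{3,n}^S$. They are negligible for $S'\ne S$. Resolve the extension by zero of the constant sheaf on $Z_{3,n}^S$ by the constant sheaves on the $I'(S')$. This gives a connecting map
\[
H_c^{d-|S|}(I'(S))\longrightarrow H_c^d(Z_{3,n}^S)
\]
with negligible kernel.

Let $O\subset I'(\emptyset)$ be the open set where $A$ has rank $3$ and all entries outside $S$ are nonzero. Then $O\cap Z^S_{3,n}=R^\times$. By the last claim of Lemma~\ref{examples}, $O\cap I'(S)$ is the part of $I'(S)$ lying over $P(S)$. So it has negligible complement in $I'(S)$, and rescaling rows and columns identifies it with $\G_m^{2n-1}\times V(S)$. By \eqref{count}, $E$ occurs in $H_c^{d-|S|}(O\cap I'(S))$, and hence in the image of this group in $H_c^d(Z_{3,n}^S)$. The connecting map is compatible with the inclusion of $O$, so this image is contained in that of $H_c^d(R^\times)$. The claim follows, since $R^\times\subset R^S\subset Z^S_{3,n}$.
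\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Each of the three boards can be ordered so that $S_j\subset[j+3]$ for all $j$. For $C_n$ use the cyclic order. For $\Pi$, order the points as $0,1,d_1,2,d_2,d_3,d_4,3,4$, and begin with the lines $01d_1$, $02d_2$, $12d_3$, $d_1d_2d_3d_4$, $03d_3$. Shifting the columns by three, we find copies
\[
C_8\subset B_{11},\qquad\Pi\subset B_{12},\qquad C_{10}\subset B_{13}.
\]
Let $m>\mu(k)$, and choose $C_8$, $\Pi$ or $C_{10}$ according as $\mu(k)$ is $10$, $11$ or $12$. Apply Lemma~\ref{residue} and Proposition~\ref{transfer} with $i=d$, taking for $F$ the staircase $B_m$ with its columns permuted. A twist of $E$ then occurs in $H_c^*(\GL_\ell\smallsetminus\hat\Sigma_{\ell,g})$, and hence in $H_c^*(\hat\Sigma_{\ell,g}\smallsetminus\hat\cD_\ell)$.

If (c) held over $k$, it would hold over a finitely generated subfield, by continuity \cite{CD}. Then $E$ would have only constituents $\Q_\lambda(c)$ over some number field contained in $k$. By the choice of $E$, this is not so. Thus (c) implies (a).
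\end{proof}

\subsection{Manifolds of frames}
Question~$\mathrm{II}_\ell$ of \cite[\S5.3]{AM} concerns coordinate subspaces $V_1,\dots,V_\ell$ of $k^\ell$ with $\dim V_i\ge i-1$. It asks whether the variety $\F(V_1,\dots,V_\ell)$ of bases with $v_i\in V_i$ is always mixed Tate.

\begin{cor}
Over $\Q$, Question~$\mathrm{II}_\ell$ has an affirmative answer if and only if $\ell\le9$.
\end{cor}

\begin{proof}
These varieties consist of the invertible matrices vanishing on a board whose $i$-th row has at most $\ell-i+1$ cells. For $\ell\le9$, the transposed board has at most seven columns with more than two cells. Lemma~\ref{minimal}(2) applies to the class of boards with this property. It shows that a minimal counterexample has at most seven nonempty columns, contrary to Corollary~\ref{good}.

For $\ell\ge10$, every subset of a copy of $C_8$ in the first eight rows is allowed. If all the corresponding varieties were Tate, so would be $\GL_\ell\cap\Mat_\ell^{C_8}$. This contradicts Lemma~\ref{residue} and Proposition~\ref{transfer}.
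\end{proof}

\section{Universality}\label{Univ}

We use Lafforgue's form of Mn\"ev's theorem \cite[Th\'eor\`eme~I.14]{La}. For every affine scheme $X$ of finite type over $\Z$, it provides an open set $U\subset X\times\A^N$, mapping onto $X$, that is the free quotient by $\PGL_3$ of the space of configurations in $\P^2$ with a given matroid.

Let $E$ be as in Theorem~\ref{univ}. We may assume that it is not of the form $\Q_\lambda(c)$, since these occur up to twist in the top cohomology of every nonempty variety.

\begin{lem}\label{open}
There is a loopless matroid $M$ of rank $3$ on some $[a]$ such that the open set $O\subset(\A^3)^a$ on which all bases of $M$ are independent is not negligible.
\end{lem}

\begin{proof}
Choose a variety $X$ of the least dimension that is not negligible. We can take it smooth, affine and connected. Let $U$ be as above, over $\Q$. For a suitable rational point $z$ of $\A^N$, the slice $X_0=U\cap(X\times\{z\})$ is dense in $X$. The restriction $H^*(X)\to H^*(X_0)$ factors through $H^*(U)$. Dually, $H_c^*(X_0)\to H_c^*(X)$ factors through a twist of $H_c^*(U)$. Its cokernel is negligible, so $U$ is not.

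Thus some loopless matroid of rank $3$ has a stratum in $(\A^3)^a$ that is not negligible. Take such an $M$ with the most bases. Its stratum is closed in $O$, and the other strata of $O$ are negligible.
\end{proof}

Let $Y_{a,b}$ be the smooth variety of vectors $p_1,\dots,p_a\in\A^3$ and linear forms $l_1,\dots,l_b$ with all $l_j(p_i)\ne0$.

\begin{lem}\label{inject}
For a suitable $b$, the representation $H_c^*(O)$ embeds in $H_c^*(Y_{a,b})$.
\end{lem}

\begin{proof}
Order each basis $\mathbf b=(i_1,i_2,i_3)$ of $M$. Partition $[a]$ into $D_1,D_2,D_3$ so that $D_1$ and $D_1\cup D_2$ are the flats of $M$ spanned by $i_1$ and by $i_1,i_2$. Every transversal of this partition is a basis of $M$. So $O$ is the intersection of the open sets $O_{\mathbf b}$ on which these transversals are independent. Define two maps $Y_{a,1}\to\G_m^3$ by
\[
f_{\mathbf b}(p,l)=\Bigl(\prod_{i\in D_c}l(p_i)\Bigr)_{c=1,2,3},\qquad
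g_{\mathbf b}(p,l)=\bigl(l(p_{i_c})\bigr)_{c=1,2,3}.
\]
For $p\in O_{\mathbf b}$, the three homogeneous polynomials in $l$ that define $f_{\mathbf b}$ have no common nontrivial zero. Hence $(p,f_{\mathbf b})$ is finite over $O_{\mathbf b}\times\G_m^3$.

Take three linear forms for each basis, $b$ in all. Put $Y=Y_{a,b}$ and $N=3b$, and let $\pi\colon Y_O\to O$ be the part of $Y$ over $O$. We obtain maps $f,g\colon Y\to\G_m^N$ such that $(\pi,f)$ is finite on $Y_O$. Let $\theta$ generate $H_c^N(\G_m^N)=\Q_\lambda$. The map
\[
\iota\colon H_c^j(O)\longrightarrow H_c^{j+N}(Y_O)\longrightarrow H_c^{j+N}(Y),\qquad\xi\mapsto(\pi,f)^*(\xi\times\theta),
\]
is Galois equivariant. We check that it is injective, using singular cohomology.

Let $\omega$ generate $H^N(\G_m^N)$. Then $g^*\omega$ is a product of classes of degree $9$, one for each $\mathbf b$. On the closed set where $\mathbf b$ is dependent, the corresponding class is pulled back from the variety of singular matrices in $\G_m^9$. This variety is affine of dimension $8$, so the class vanishes there. Each factor thus lifts to cohomology relative to that closed set, and $g^*\omega$ lifts to $H^N(Y,Y\smallsetminus Y_O)$.

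Cup product with the lift, followed by integration along the fibers of $\pi$, maps $H_c^{j+N}(Y)$ to $H_c^j(O)$. Its composite with $\iota$ is multiplication by the fiber integral of $f^*\theta\cup g^*\omega$. Up to sign, this is a product of the analogous integrals for the pairs $f_{\mathbf b},g_{\mathbf b}$. Each of these is constant on the connected set $O_{\mathbf b}$. Evaluate it at the point where $p_i$ is the $c$-th coordinate vector for $i\in D_c$. There the fiber is $\G_m^3$, the map $g_{\mathbf b}$ is the identity, and $f_{\mathbf b}$ is an isogeny. So the integral is not zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{univ}]
By Lemmas~\ref{open} and~\ref{inject}, some $Y_{a,b}$ is not negligible. For $n=\max(a,b)$ it is a retract of $Y_{n,n}$, by repeating a vector or a form. By Poincar\'e duality, $Y_{n,n}$ is not negligible. Outside the Tate locus where the $p_i$ do not span, $Y_{n,n}$ is a $\GL_3$-torsor over $Z_{3,n}^S$, with $S=[n]^2$. Hence $R^\times$ is not negligible.

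Replace $E$ by its twist of lowest weight that occurs in $H^*_c(R^\times)$, say in degree $i\le2d$. Let $m=\ell-2g\ge4n$. Then $t=\ell-n$ satisfies $2t\ge d$, and $B_m$ contains a full $n\times n$ block. By Proposition~\ref{transfer}, $\GL_\ell\smallsetminus\hat\Sigma_{\ell,g}$ is not negligible. Since $\GL_\ell$ is Tate, neither is $\hat\Sigma_{\ell,g}\smallsetminus\hat\cD_\ell$.
\end{proof}

\end{document}
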